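\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\Dorf}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dM}{\mathrm d}
\newcommand{\dA}{\mathrm d_A}
\newcommand{\dev}{\mathfrak D}
\newcommand{\jet}{\mathfrak J}
\newcommand{\jetd}{\mathbbm d}
\newcommand{\jd}{\mathbbm j}
\newcommand{\p}{\mathbbm p}
\newcommand{\bb}{\mathbf b}
\newcommand{\ol}{\mathfrak{ol}}
\newcommand{\frkd}{\mathfrak d}
\newcommand{\frkr}{\mathfrak r}
\newcommand{\Lied}{\mathfrak L}
\newcommand{\huaA}{\mathcal A}
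\newcommand{\huaB}{\mathcal B}
\newcommand{\huaD}{\mathcal D}
\newcommand{\huaJ}{\mathcal J}
\newcommand{\huaT}{\mathcal T}
\newcommand{\Id}{\mathsf{id}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Elliptic Lie algebroids, omni-Lie algebroids and the local classification of generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify generalized complex structures on the omni-Lie algebroid of a vector bundle near an arbitrary point. We first prove a Newlander--Nirenberg theorem for Lie algebroids: every elliptic complex Lie algebroid is locally the pullback of a holomorphic one, whose transverse germ is unique. We deduce that, for bundles of rank at least two, germs of generalized complex structures are classified by an integer and a germ of a holomorphic Lie algebroid. For line bundles, that is, for generalized contact bundles, they are classified by an integer and a germ of a holomorphic Dirac--Jacobi structure. No regularity of the point is assumed.
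\end{abstract}

\section{Introduction}

The omni-Lie algebroid $\ol(E)=\dev E\oplus\jet E$ of a vector bundle $E\to M$ was defined by Chen and Liu \cite{CL}. It is the basic example of an $\mathsf E$-Courant algebroid. Lang, Sheng and Wade \cite{LSW} defined generalized complex structures on such algebroids. Their main theorem \cite[Theorem 5.4]{LSW} states that a generalized almost complex structure
\begin{equation}\label{eq:matrix}
\huaJ=\begin{pmatrix}N&\pi^\sharp\\ \sigma_\natural&-N^\star\end{pmatrix}
\end{equation}
on $\ol(E)$ is integrable exactly when $N,\pi,\sigma$ satisfy four coupled differential equations. They solved these equations when $M$ is a point, and found complex Lie algebras \cite[Theorem 6.4]{LSW}. When $E$ is a line bundle, the solutions are the generalized contact bundles of Vitagliano and Wade \cite{VW}.

\medskip
More has been learned since. Heuer and Jotz Lean \cite{HJ} showed that linear generalized complex structures on vector bundles are equivalent to certain complex Lie algebroids. The underlying correspondence for Dirac structures of $\ol(E)$ is due to Chen, Liu and Sheng \cite{CLS}. This turns the problem into one about complex Lie algebroids. For those, Aguero \cite{Ag} proved a splitting theorem, which removes the real directions but leaves the transverse factor undetermined. For generalized contact bundles, Schnitzer and Vitagliano \cite{SV} proved splitting theorems at all points and normal forms at regular points. At a singular point the transverse factor was again left undetermined. For ordinary generalized complex manifolds \cite{Gu}, the corresponding gap was closed by Bailey \cite{Ba}, who showed that the transverse factor is holomorphic Poisson, and by Bailey and Gualtieri \cite{BG}, who showed that it is unique. Both proofs use Nash--Moser iteration.

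\medskip
The purpose of this paper is to solve the equations of \cite[Theorem 5.4]{LSW} near every point and in every rank, and to decide when two solutions are locally isomorphic. We prove the following.
\begin{itemize}
\item Every elliptic complex Lie algebroid is, near each point, the pullback along a submersion of a holomorphic Lie algebroid whose anchor vanishes at the image of the point. The germ of the latter is unique (Theorem \ref{thm:NN}).
\item For $\rank E\geq2$, isomorphism classes of germs of generalized complex structures on $\ol(E)$ correspond bijectively to pairs consisting of an integer and such a holomorphic germ (Theorem \ref{thm:main}).
\item For $\rank E=1$, they correspond bijectively to pairs consisting of an integer and an equivalence class of holomorphic germs. These germs are Jacobi structures or homogeneous Poisson structures vanishing at the origin (Theorem \ref{thm:contact}).
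\end{itemize}
The holomorphic models are necessarily local: Example \ref{ex:global} shows that a global one need not exist.

The existence proof adapts Malgrange's proof of the Newlander--Nirenberg theorem \cite{Ma}, which Street \cite{St} extended to elliptic subbundles of $T_\C M$. The new step is a gauge condition for the directions in the kernel of the anchor, which works although the rank of the anchor jumps. It makes the Lie algebroid real analytic. We can then complexify it, as Weinstein proposed in \cite{We}.

\medskip
Section 2 fixes notation and states the analytic facts that we use. Section 3 treats elliptic Lie algebroids. Section 4 classifies generalized complex structures on $\ol(E)$ for $\rank E\geq 2$, and Section 5 does so for line bundles.

\section{Preliminaries}

All objects are smooth unless they are called holomorphic, and $E\to M$ is a real vector bundle of positive rank. A subscript $\C$ denotes complexification. Repeated indices are summed. In local statements, neighborhoods are shrunk without further mention.

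\subsection{Omni-Lie algebroids and generalized complex structures}

We use the notation of \cite{LSW}. The gauge Lie algebroid $\dev E$ has anchor $\jd:\dev E\to TM$ with kernel $\gl(E)$. The jet bundle $\jet E$ has projection $\p:\jet E\to E$ with kernel $\Hom(TM,E)$. The $E$-valued forms on $\dev E$ are called \emph{Atiyah forms}, and $\jetd$ is their differential. Jets are Atiyah $1$-forms, with $\jetd u(\frkd)=\frkd u$ for $u\in\Gamma(E)$, and $\mu(\Phi)=\Phi(\p\mu)$ for $\mu\in\jet E$, $\Phi\in\gl(E)$. The omni-Lie algebroid $\ol(E)=\dev E\oplus\jet E$ carries the projection $\rho$ to $\dev E$ and the operations
\[
(\frkd+\mu,\frkr+\nu)_E=\tfrac12\big(\mu(\frkr)+\nu(\frkd)\big),\qquad
\Dorf{\frkd+\mu,\frkr+\nu}=[\frkd,\frkr]+\Lied_\frkd\nu-\iota_\frkr\jetd\mu .
\]
The bracket satisfies the Leibniz identity.

\begin{defi}{\rm(\cite{LSW})}
A \emph{generalized complex structure} on $\ol(E)$ is a bundle map $\huaJ$ which preserves the pairing, satisfies $\huaJ^2=-\Id$, and has vanishing Nijenhuis torsion.
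\end{defi}

Equivalently, the $\ii$-eigenbundle $S$ of $\huaJ$ is isotropic and closed under the bracket, and $\ol(E)_\C=S\oplus\overline S$. By \cite[Theorem 4.6]{LSW}, the bracket $[u,u']_E=\rho(\huaJ\jetd u)u'$ makes $E$ a Lie algebroid if $\rank E\geq2$. We call it the \emph{induced} Lie algebroid.

A closed Atiyah $2$-form $b$ with $\iota_\frkd b\in\jet E$ for all $\frkd$ defines the \emph{$B$-field transformation} $e^b(\frkd+\mu)=\frkd+\mu+\iota_\frkd b$. An \emph{isomorphism} of omni-Lie algebroids is the composite of a $B$-field transformation and the map induced by a vector bundle isomorphism covering a diffeomorphism. Two generalized complex structures are \emph{isomorphic} if they are related by such a map. Isomorphisms of germs preserve base points.

\subsection{Complex Lie algebroids and holomorphic Lie algebroids}

A \emph{complex Lie algebroid} is a complex vector bundle $A\to M$ with a complex Lie bracket on $\Gamma(A)$ and an anchor $a:A\to T_\C M$ satisfying the Leibniz rule \cite{We}. Its differential on $\Gamma(\wedge A^*)$ is $\dA$. It is \emph{elliptic} if $a(A)+\overline{a(A)}=T_\C M$, or equivalently if $\Re a:A\to TM$ is onto.

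A time-dependent section $e_\tau$ with real anchor has a flow $\psi_\tau$ by automorphisms of $A$, with $\frac{d}{d\tau}\psi_\tau^*=\psi_\tau^*\Lied_{e_\tau}$. If $e_\tau(x)=0$ for all $\tau\in[0,1]$, then $\psi_1$ is defined near $x$ and fixes $x$. We call such a $\psi_1$ an \emph{inner automorphism at $x$}.

Let $\huaA$ be a holomorphic Lie algebroid of rank $n$ over a neighborhood of $0\in\C^m$. In a holomorphic frame, its anchor and bracket are given by holomorphic functions $a^j_\alpha$ and $c^\alpha_{\beta\gamma}$. For a real submersion $z:M\to\C^m$, the \emph{pullback}
\[
z^!\huaA=\{(X,\xi)\in T_\C M\oplus z^*\huaA\mid X(z^j)=a^j_\alpha(z)\xi^\alpha\}
\]
is an elliptic complex Lie algebroid, with anchor $(X,\xi)\mapsto X$ and bracket
\[
[(X,\xi),(Y,\eta)]=\big([X,Y],\,X\eta-Y\xi+c(z)(\xi,\eta)\big).
\]
For $z=\Id$ it is the matched pair $T^{0,1}\bowtie\huaA$ of \cite{LSX}. We call $\huaA$ \emph{centered} if its anchor vanishes at $0$.

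\begin{defi}
A \emph{holomorphic chart} of an elliptic complex Lie algebroid $A$ at $x$ is an isomorphism $A\cong z^!\huaA$ near $x$, covering the identity, where $z(x)=0$ and $\huaA$ is centered. Its \emph{kernel} is the subalgebroid $F\subset A$ given by $\xi=0$.
\end{defi}

Thus a chart with model $\huaA$ consists of complex functions $z^j$ and forms $\theta^\alpha\in\Gamma(A^*)$ which satisfy
\begin{equation}\label{eq:MC}
\dA z^j=a^j_\alpha(z)\theta^\alpha,\qquad \dA\theta^\alpha=-\tfrac12c^\alpha_{\beta\gamma}(z)\theta^\beta\wedge\theta^\gamma,
\end{equation}
together with the following condition:
\begin{itemize}
\item[(ND)] $z(x)=0$, the $\dM z^j(x)$ form a basis of the annihilator of $a(A_x)$, and the $\theta^\alpha(x)$ restrict to a basis of $(\ker a_x)^*$.
\end{itemize}
Indeed, (ND) and ellipticity make $z$ a real submersion. By \eqref{eq:MC}, the map $v\mapsto(a(v),\theta(v))$ is a morphism to $z^!\huaA$, and by (ND) it is bijective near $x$. The anchor maps $F=\ker\theta$ isomorphically onto
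\[
F_z=\{X\in T_\C M\mid X(z^j)=0\text{ for all }j\}.
\]
A function annihilated by $F_z$ is locally a holomorphic function of $z$.

\subsection{Facts from analysis}

Let $(t,z)$ be the coordinates on $\R^k\times\C^m$, let $\Delta=\sum\partial_{t^l}^2+\sum\partial_{z^j}\partial_{\bar z^j}$, and fix $0<\gamma<1$. We use three classical facts.
\begin{itemize}
\item[(A1)] On a closed ball, $\Delta$ is an isomorphism from the space $C_0^{2,\gamma}$ of $C^{2,\gamma}$ functions vanishing on the boundary onto $C^{0,\gamma}$ \cite{Mo}.
\item[(A2)] Consider a nonlinear second order system with as many equations as unknowns, and a $C^{2,\gamma}$ solution at which its linearization is elliptic. If the system is smooth, the solution is smooth in the interior. If the system is real analytic, so is the solution \cite[Chapter 6]{Mo}.
\item[(A3)] The complex of germs of sections of $\wedge F_z^*$, where $F_z=\mathrm{span}(\partial_t,\partial_{\bar z})$, is exact in positive degrees. This is the combined Poincar\'e and Dolbeault lemma \cite[Chapter VI]{Tr}.
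\end{itemize}

\section{Elliptic Lie algebroids and holomorphic Lie algebroids}

In this section $A$ is an elliptic complex Lie algebroid and $x\in M$. We put
\[
m=\dim M-\rank a_x,\qquad k=\dim M-2m,\qquad n=\dim\ker a_x .
\]

\subsection{Existence of holomorphic charts}

Given coordinates $(t,z)$ with values in $\R^k\times\C^m$, write $(w^1,\dots,w^{k+m})=(t,\bar z)$. We call $(t,z,\theta^1,\dots,\theta^n)$ a \emph{frame system} if the forms $\dA w^I,\theta^\alpha$ are a frame of $A^*$. Let $e_I,e_\alpha$ be the dual frame. The \emph{structure functions} of the system are the components, in this frame, of
\[
P^j=\dA z^j,\qquad C^\alpha=\dA\theta^\alpha .
\]
Let vector fields act on forms componentwise. Then
\begin{equation}\label{eq:d}
\dA=\dA w^I\wedge\Big(\frac{\partial}{\partial w^I}+P^j(e_I)\frac{\partial}{\partial z^j}\Big)+\theta^\alpha\wedge P^j(e_\alpha)\frac{\partial}{\partial z^j}+C^\alpha\wedge\iota_{e_\alpha}.
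\end{equation}
To a frame system we attach the operator $\delta=\sum_I\iota_{e_I}\,\partial/\partial\bar w^I$. It has constant coefficients in that system, so \eqref{eq:d} gives
\begin{equation}\label{eq:box}
\dA\delta+\delta\dA=\Delta+\sum_{I,j}P^j(e_I)\frac{\partial^2}{\partial z^j\partial\bar w^I}+(\text{terms of order}\leq1).
\end{equation}
The principal part is scalar, and it is elliptic when $P$ is small. The coefficients of the remaining terms are linear in the structure functions and their first derivatives.

\begin{lem}\label{lem:analytic}
Near $x$ there is a frame system whose structure functions are real analytic in its coordinates.
\end{lem}

\pf By ellipticity, the annihilator of $a(A_x)$ meets its conjugate trivially. So there are coordinates $(t,z)$ centered at $x$ with $a(A_x)=\mathrm{span}(\partial_t,\partial_{\bar z})$. The forms $\dA w^I$ are independent at $x$. Complete them to a frame system $(t,z,\theta)$. Then $P(0)=0$.

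For small $\varepsilon>0$, the frame system $(t/\varepsilon,z/\varepsilon,\theta/\varepsilon)$ has structure functions $P(\varepsilon y)$ and $\varepsilon C(\varepsilon y)$, where $y$ runs over the closed unit ball. Through \eqref{eq:d}, these functions define a family of differentials $\dM_\varepsilon$ on the ball, which is smooth in $\varepsilon$ near $0$. From now on $(t,z,\theta)$ is the rescaled system and $\delta$ is its operator. At $\varepsilon=0$ the structure functions vanish. Hence
\[
\dM_0z=0,\qquad \dM_0\theta=0,\qquad \dM_0\delta+\delta\dM_0=\Delta .
\]

Let $u^j$ be complex functions and $\eta^\alpha$ be $1$-forms, all of class $C_0^{2,\gamma}$. If $(\varepsilon,u,\eta)$ is small, then $(t,z',\theta')=(t,z+u,\theta+\eta)$ is a frame system for $\dM_\varepsilon$. Let $\delta'$ be its operator, and define
\[
\mathcal G(\varepsilon,u,\eta)=\big(\delta'\dM_\varepsilon z',\ \ \delta'\dM_\varepsilon\theta'+\dM_\varepsilon\delta\eta\big).
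\]
The second entry is written in the old frame, and its last term contains the old operator $\delta$.

The changes of frame and of coordinate vector fields involve only $\varepsilon$, $y$, $\eta$ and the first derivatives of $u$. Therefore the value of $\mathcal G$ at $y$ is a smooth function of $\varepsilon$, $y$ and the $2$-jet of $(u,\eta)$ at $y$. So $\mathcal G$ is a smooth map from a neighborhood of $0$ in $\R\times C_0^{2,\gamma}$ to $C^{0,\gamma}$, and $\mathcal G(0,0,0)=0$. Since $\dM_0z$ and $\dM_0\theta$ vanish, the variation of $\delta'$ does not contribute to the derivative of $\mathcal G$ in $(u,\eta)$ at the origin. This derivative is
\[
(u,\eta)\longmapsto(\delta\dM_0u,\ \delta\dM_0\eta+\dM_0\delta\eta)=(\Delta u,\Delta\eta).
\]
By (A1) and the implicit function theorem, $\mathcal G=0$ has a solution for every small $\varepsilon>0$, and it tends to $0$ in $C^{2,\gamma}$ as $\varepsilon\to0$. For small $\varepsilon$ the linearization at this solution is elliptic, so the solution is smooth in the interior by (A2).

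Fix such an $\varepsilon$, so that $\dM_\varepsilon=\dA$. Put $P'=\dA z'$ and $C'=\dA\theta'$. These forms are $\dA$-closed, and $\mathcal G=0$ says that $\delta'P'=0$ and that $\delta'C'$ is $\dA$-exact. Therefore
\[
(\dA\delta'+\delta'\dA)P'=0,\qquad(\dA\delta'+\delta'\dA)C'=0 .
\]
Apply \eqref{eq:box} to the new frame system. It shows that, in the coordinates $(t,z')$, these equations form a second order system for the new structure functions alone, and that the system is polynomial in them and their derivatives. It is elliptic because $P'$ is small. By (A2), the new structure functions are real analytic. \qed

\begin{pro}\label{pro:exist}
$A$ has a holomorphic chart at $x$.
\end{pro}

\pf Take the frame system of Lemma \ref{lem:analytic}. Regard $(w,z)$ as independent complex variables, so that $M$ becomes a maximal totally real submanifold of $\C^{k+2m}$ near $x$. The structure functions extend holomorphically. The identity $\dA^2=0$ is polynomial in them and their derivatives, so it extends too. Hence \eqref{eq:d} defines a holomorphic Lie algebroid $\huaB$ near $x$ which restricts to $A$ on $M$.

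We apply the splitting theorem \cite{Du,Fe} to $\huaB$, and recall its proof, which works holomorphically. Let $e$ be a section with $a(e)(x)\neq0$, and choose coordinates with $a(e)=\partial/\partial\zeta^1$. The subalgebroid $\ker(\dM\zeta^1\circ a)$ is complementary to $e$ and is invariant under $[e,\cdot]$. Solving a linear ordinary differential equation, we find a frame of it which commutes with $e$. By the Jacobi identity, the anchors and brackets of this frame do not depend on $\zeta^1$. So $\huaB$ splits off a factor $T\C$.

After $k+m$ such steps we have $\huaB\cong T\C^{k+m}\times\huaA$, with $\huaA$ centered. Pull back the coordinates and a coframe of $\huaA$ to $\huaB$, and restrict them to $M$. The resulting functions and forms satisfy \eqref{eq:MC} and (ND). \qed

\subsection{Uniqueness of holomorphic charts}

We deform charts by the homotopy equations for Lie algebroid morphisms, as in \cite{CF}. Let $(z,\theta)$ solve \eqref{eq:MC} for a centered $\huaA$ on any complex Lie algebroid, with differential $\dM$. Let $\xi$ be a $\C^n$-valued function on its base. Define $(z_\tau,\theta_\tau)$ by $(z_0,\theta_0)=(z,\theta)$ and
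\begin{equation}\label{eq:homotopy}
\dot z^j_\tau=a^j_\alpha(z_\tau)\xi^\alpha,\qquad
\dot\theta^\alpha_\tau=\dM\xi^\alpha+c^\alpha_{\beta\gamma}(z_\tau)\theta_\tau^\beta\xi^\gamma .
\end{equation}

\begin{lem}\label{lem:homotopy}
Where $(z,\xi)$ is near $(0,0)$, the solution exists for $\tau\in[0,1]$ and satisfies \eqref{eq:MC}. It has the form
\[
z_\tau=Z_\tau(z,\xi),\qquad\theta_\tau=U_\tau(z,\xi)\theta+V_\tau(z,\xi)\dM\xi,
\]
where $Z_\tau,U_\tau,V_\tau$ are holomorphic and depend only on $\huaA$. Moreover,
\[
Z_\tau(z,0)=z,\qquad\partial_\xi Z_\tau(0,0)=0,\qquad U_\tau(z,0)=1,\qquad V_\tau(z,0)=\tau\cdot 1 .
\]
\end{lem}

\pf The first equation is a holomorphic ordinary differential equation with parameter $\xi$, and the second is linear. This gives the form of the solution and the stated values; in particular $\partial_\xi Z_\tau(0,0)=\tau a(0)=0$. Put
\[
Q^j=\dM z^j_\tau-a^j_\alpha\theta^\alpha_\tau,\qquad K^\alpha=\dM\theta^\alpha_\tau+\tfrac12c^\alpha_{\beta\gamma}\theta_\tau^\beta\wedge\theta_\tau^\gamma,
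\]
with coefficients evaluated at $z_\tau$. Differentiate in $\tau$. The terms containing $\dM\xi$ cancel. Since the anchor of $\huaA$ preserves brackets and the bracket satisfies the Jacobi identity, what remains is
\[
\dot Q^j=\xi^\gamma\,\partial_ia^j_\gamma\,Q^i,\qquad
\dot K^\alpha=\xi^\gamma\big(\partial_ic^\alpha_{\beta\gamma}\,Q^i\wedge\theta_\tau^\beta+c^\alpha_{\beta\gamma}K^\beta\big).
\]
This system is linear and homogeneous, so $Q$ and $K$ remain zero. \qed

\begin{pro}\label{pro:unique}
Let $(z,\theta)$ and $(z',\theta')$ be holomorphic charts of $A$ at $x$, with models $\huaA,\huaA'$ and kernels $F,F'$. Then some inner automorphism at $x$ maps $F$ to $F'$, and the germs of $\huaA$ and $\huaA'$ at $0$ are holomorphically isomorphic.
\end{pro}

\pf We first find $\xi$, with $\xi(x)=0$, such that $\theta_1$ vanishes on $F'$.

Identify $F'$ with its image in $T_\C M$. On $M\times\C^n$ consider the involutive bundle $F'\times T_\C\C^n$. The pullback of $(z,\theta|_{F'})$ solves \eqref{eq:MC} on it. Apply Lemma \ref{lem:homotopy} with $\xi$ equal to the coordinate of $\C^n$. Near $(x,0)$ the matrix $V_1$ is invertible. So the kernel $H$ of $U_1\theta+V_1\dM\xi$ is the subbundle spanned by
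\begin{equation}\label{eq:H}
\frac{\partial}{\partial\bar\xi^\alpha},\qquad X-\big(V_1^{-1}U_1\theta(X)\big)^\alpha\frac{\partial}{\partial\xi^\alpha}\quad(X\in F').
\end{equation}
It is involutive by \eqref{eq:MC}, and it is elliptic because $F'$ is. By Proposition \ref{pro:exist}, the annihilator of $H$ is spanned by differentials of functions. As $H$ meets the span of the $\partial/\partial\xi^\alpha$ trivially, we can choose functions $W=(W^1,\dots,W^n)$ annihilated by $H$, with $W(x,0)=0$ and $\partial W/\partial\xi$ invertible.

These functions are holomorphic in $\xi$. The equation $W(y,\xi(y))=0$ therefore defines a smooth function $\xi$ on $M$ near $x$, with $\xi(x)=0$. Differentiate this equation along $X\in F'$ and use \eqref{eq:H}. We get $X\xi=-V_1^{-1}U_1\theta(X)$.

Now apply Lemma \ref{lem:homotopy} on $A$ with this $\xi$. By construction $\theta_1|_{F'}=0$. At $x$ we have $z_\tau=0$, $\dM z_\tau=\dM z$ and $\theta_\tau=\theta+\tau\dA\xi$, and $\dA\xi$ vanishes on $\ker a_x$. So each $(z_\tau,\theta_\tau)$ satisfies (ND) and is a chart with model $\huaA$. Comparing ranks gives $\ker\theta_1=F'$.

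Since $z_\tau$ is a real submersion, there is a smooth family of real vector fields $X_\tau$, vanishing at $x$, with $X_\tau(z^j_\tau)=a^j_\alpha(z_\tau)\xi^\alpha$. Let $e_\tau\in\Gamma(A)$ correspond to $(X_\tau,\xi)$ in the chart $(z_\tau,\theta_\tau)$. By \eqref{eq:MC} and Cartan's formula, \eqref{eq:homotopy} says that $\dot z_\tau=\Lied_{e_\tau}z_\tau$ and $\dot\theta_\tau=\Lied_{e_\tau}\theta_\tau$. So the flow $\psi_\tau$ of $-e_\tau$ satisfies $\psi_1^*\theta_1=\theta$. Hence $\psi_1(F)=F'$.

Finally, the charts $(z_1,\theta_1)$ and $(z',\theta')$ have the same kernel $F'$. The functions $z_1^j$ are annihilated by $F'$, so $z_1=h(z')$ for a holomorphic germ $h$, which is invertible by (ND). Also $\theta_1=g\theta'$ for an invertible matrix function $g$. For $v\in F'$, \eqref{eq:MC} gives $0=\iota_v\dA\theta_1=(a(v)g)\theta'$. So $g$ is a holomorphic function of $z'$. By \eqref{eq:MC} again, $(h,g)$ is an isomorphism $\huaA'\to\huaA$. \qed

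\medskip
Let $A_{k,\huaA}$ denote the pullback of $\huaA$ along the projection $\R^k\times\C^m\to\C^m$. Propositions \ref{pro:exist} and \ref{pro:unique} give the following theorem.

\begin{thm}\label{thm:NN}
Every germ of an elliptic complex Lie algebroid is isomorphic to the germ at $0$ of some $A_{k,\huaA}$ with $\huaA$ centered. Two such germs $A_{k,\huaA}$ and $A_{k',\huaA'}$ are isomorphic if and only if $k=k'$ and the germs $\huaA$, $\huaA'$ are holomorphically isomorphic.
\end{thm}

\begin{rmk}{\rm
Ellipticity cannot be weakened, since every $A_{k,\huaA}$ is elliptic. When the anchor is injective, the theorem is the elliptic case of Nirenberg's complex Frobenius theorem \cite{Ni}.}
\end{rmk}

\section{Generalized complex structures on omni-Lie algebroids of higher rank}

In this section $\rank E\geq2$. We first pass from $\huaJ$ to an elliptic complex Lie algebroid. This step is essentially known: see \cite{CLS} for Dirac structures and \cite{HJ} for linear generalized complex structures. We give a proof because we need to keep track of isomorphisms.

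Put $\huaT=TM\oplus E$, with projection $\pr:\huaT\to TM$. The map $\bb=\jd+\p:\ol(E)\to\huaT$ is onto. Its kernel is $\gl(E)\oplus\Hom(TM,E)=\Hom(\huaT,E)$, and
\begin{equation}\label{eq:core}
2(h,e)_E=h(\bb e),\qquad\forall~h\in\Hom(\huaT,E),\ e\in\ol(E).
\end{equation}
For a section $e=\frkd+\mu$ with $\bb e=X+u$, define an operator on $\Gamma(\huaT)$ by
\[
D_e(Y+u')=[X,Y]+\frkd u'-(\jetd u-\mu)(Y).
\]
This makes sense because $\jetd u-\mu$ is a section of $\Hom(TM,E)$.

\begin{lem}\label{lem:pairs}
The map $e\mapsto(\bb e,D_e)$ identifies $\Gamma(\ol(E))$ with the set of pairs $(v,D)$, where $v\in\Gamma(\huaT)$ and $D$ is a derivation of $\huaT$ with symbol $\pr\,v$ such that $\pr\,Dv'=[\pr\,v,\pr\,v']$ for all $v'$. In these terms,
\begin{gather*}
\Dorf{(v,D),(v',D')}=(Dv',[D,D']),\qquad 2\big((v,D),(v',D')\big)_E=Dv'+D'v,\\
f\cdot(v,D)=\big(fv,\ fD-(\dM f\circ\pr)\otimes v\big).
\end{gather*}
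The isomorphisms of omni-Lie algebroids are exactly the maps induced on such pairs by isomorphisms of the anchored bundles $(\huaT,\pr)$.
\end{lem}

\pf Evaluate the jet part of the bracket on $\Id_E$. This gives $\bb\Dorf{e,e'}=D_e(\bb e')$, and the Leibniz identity then gives $D_{\Dorf{e,e'}}=[D_e,D_{e'}]$. The other two formulas follow from the definition of $D_e$. For $h\in\Gamma(\Hom(\huaT,E))$ we have $D_h=h$, and every pair $(0,D)$ is of this form. So the map is bijective.

An isomorphism of anchored bundles is the composite of one induced by an isomorphism of $E$ and a shear $X+u\mapsto X+u+\beta(X)$, with $\beta\in\Omega^1(M,E)$. This shear is induced by $e^{-\jetd\beta}$. Conversely, we have $\bb(e^be)=\bb e+b(\rho e,\Id_E)$. For $\Phi\in\gl(E)$ we have $b(\Id_E,\Phi)=\Phi\, b(\Id_E,\Id_E)=0$, so $e^b$ induces a shear of $\huaT$. Since $e^b$ preserves brackets, it acts on $D_e$ by conjugation with this shear. \qed

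\begin{lem}\label{lem:side}
Every generalized complex structure $\huaJ$ preserves $\ker\bb$. If $I$ is the complex structure that it induces on $\huaT$, then $\huaJ h=-h\circ I$ for all $h\in\Hom(\huaT,E)$.
\end{lem}

\pf Work in one fiber. If $\bb e\neq0$, then $(e,\cdot)_E$ maps onto $E_x$, by \eqref{eq:core}. If $h\in\Hom(\huaT,E)$ has rank one, then $(h,\cdot)_E$ is not onto, because $\rank E\geq2$. So $\ker\bb$ is the span of those $e$ for which $(e,\cdot)_E$ is not onto. This span is preserved by $\huaJ$. The formula follows from \eqref{eq:core} and $(\huaJ h,e)_E=-(h,\huaJ e)_E$. \qed

\begin{pro}\label{pro:dictionary}
The assignment $\huaJ\mapsto A=\bb(S)$ is a bijection from isomorphism classes of generalized complex structures on omni-Lie algebroids with $\rank E\geq2$ to isomorphism classes of elliptic complex Lie algebroids with $2\rank A-\dim M\geq2$. The same holds for germs. The induced Lie algebroid $E$ is isomorphic to $\{v\in A\mid a(v)\text{ is real}\}$.
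\end{pro}

\pf By Lemma \ref{lem:side}, $A$ is the $\ii$-eigenbundle of $I$. So $A\oplus\overline A=\huaT_\C$, and $S\cap\ker\bb$ is the bundle $A^0$ of maps $\huaT_\C\to E_\C$ which vanish on $A$. For $e\in\Gamma(S)$, the operator $D_e$ preserves $\Gamma(A)$, and its restriction to $\Gamma(A)$ depends only on $\bb e$. Put $[\bb e,v']_A=D_ev'$. By Lemma \ref{lem:pairs}, this is a Lie algebroid bracket with anchor $\pr|_A$, and
\begin{equation}\label{eq:S}
\Gamma(S)=\big\{(v,D)\ \big|\ v\in\Gamma(A),\ D|_{\Gamma(A)}=[v,\cdot]_A\big\}.
\end{equation}

Conversely, let $A\subset\huaT_\C$ be a Lie algebroid with anchor $\pr|_A$ and $A\oplus\overline A=\huaT_\C$. Given $v\in\Gamma(A)$, choose any pair $(v,D_0)$. The operator $[v,\cdot]_A-D_0$ on $\Gamma(A)$ is a bundle map $A\to E_\C$, so it extends to $\huaT_\C$. Hence \eqref{eq:S} defines a subbundle $S$ which is an extension of $A$ by $A^0$. It is isotropic by skew-symmetry, and it is closed under the bracket by the Jacobi identity. Since $A\oplus\overline A=\huaT_\C$ and $A^0\oplus\overline{A^0}=\ker\bb$, we have $S\oplus\overline S=\ol(E)_\C$.

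The map $v\mapsto v^+=v-\ii Iv$ identifies $(\huaT,I,\pr)$ with $(A,\ii,\Re a)$. So $A$ is elliptic, and it determines the anchored bundle $\huaT$. Every elliptic $A$ with $2\rank A-\dim M\geq2$ arises in this way: take $E=\ker\Re a$ and choose a splitting of $\Re a$. The last assertion of Lemma \ref{lem:pairs} now gives the bijection.

Let $u,u'\in\Gamma(E)$. Then $\jetd u=(u,0)$ and $\huaJ\jetd u=(Iu,D)$ for some $D$, with $Du'=[u,u']_E$. As $\jetd u-\ii\huaJ\jetd u\in\Gamma(S)$, we get $\ii[u^+,u'^+]_A=D(u'^+)$. The left side lies in $A$, and the right side has real part $[u,u']_E$. So both equal $[u,u']_E^+$. Thus $u\mapsto\ii u^+$ preserves brackets. Its image is $\ker\Im a$. \qed

\medskip
Let $\huaA$ be a holomorphic Lie algebroid of rank $n$ near $0\in\C^m$, with underlying real Lie algebroid $\huaA_\R$, and let $k+2n\geq2$. Formula \eqref{eq:S}, applied to $A_{k,\huaA}$, defines a generalized complex structure $\huaJ_{k,\huaA}$. The elements of $A_{k,\huaA}$ with real anchor form the Lie algebroid $T\R^k\times\huaA_\R$. So $\huaJ_{k,\huaA}$ is a structure on $\ol(T\R^k\times\huaA_\R)$ which induces this product. Theorem \ref{thm:NN} and Proposition \ref{pro:dictionary} give the classification.

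\begin{thm}\label{thm:main}
Let $\huaJ$ be a generalized complex structure on $\ol(E)$, with $\rank E\geq2$, and let $x$ be any point of $M$.
\begin{itemize}
\item[\rm(i)] The germ of $\huaJ$ at $x$ is isomorphic to the germ at $0$ of $\huaJ_{k,\huaA}$, for some $k\geq0$ and some centered holomorphic Lie algebroid $\huaA$ of rank $n$ over $(\C^m,0)$. Here $\dim M=k+2m$ and $\rank E=k+2n$.
\item[\rm(ii)] For centered $\huaA$ and $\huaA'$, the germs $\huaJ_{k,\huaA}$ and $\huaJ_{k',\huaA'}$ are isomorphic if and only if $k=k'$ and the germs $\huaA$, $\huaA'$ are holomorphically isomorphic.
\end{itemize}
\end{thm}

For $k=m=0$ this is the correspondence with complex Lie algebras in \cite[Theorem 6.4]{LSW}. The theorem also determines which tensors $\pi$ can occur in \eqref{eq:matrix}, and it removes $\sigma$ at the zeros of the anchor.

\begin{cor}
A Lie algebroid $E$ of rank at least two is induced near $x$ by a generalized complex structure on $\ol(E)$ if and only if it is isomorphic near $x$ to $T\R^k\times\huaA_\R$, for some $k$ and some holomorphic Lie algebroid $\huaA$. In that case $\rank E\equiv\dim M\pmod2$.
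\end{cor}

\begin{cor}
If the anchor of the induced Lie algebroid vanishes at $x$, then near $x$ a $B$-field transformation brings $\huaJ$ to the form \eqref{eq:matrix} with $\sigma=0$.
\end{cor}

\pf Here $k=0$, so the kernel $F\subset A$ of a chart is mapped isomorphically onto $TM$ by $\Re a$. After a shear, $F=\{X^+\mid X\in TM\}$, and $I$ preserves $TM$. The sections of $\dev E$ are the pairs $(X,D)$ for which $X\in\mathfrak X(M)$ and $D$ preserves $\mathfrak X(M)$. For such a pair, write $\huaJ(X,D)=(IX,D')$. Then $(D-\ii D')Y^+=[X^+,Y^+]_A$ lies in $F\subset T_\C M$ for all $Y\in\mathfrak X(M)$. Taking real parts shows that $D'$ preserves $\mathfrak X(M)$. Thus $\huaJ(\dev E)\subset\dev E$. \qed

\medskip
The next example shows that the holomorphic model cannot be made global.

\begin{ex}\label{ex:global}{\rm
Let $M$ be a complex torus of dimension two, and let $c=\dM\bar z^1\wedge\dM\bar z^2$. On $A=T^{0,1}M\oplus\C$ put
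\[
[X+f,Y+g]=[X,Y]+\big(Xg-Yf+c(X,Y)\big).
\]
This is an elliptic Lie algebroid, so it defines a generalized complex structure on $\ol(M\times\R^2)$. Suppose that $A$ were the pullback of a holomorphic Lie algebroid along a submersion from $M$ to a complex manifold. The equation $\xi=0$ would define an elliptic subalgebroid with injective anchor. Its image lies in $T^{0,1}M$, and so equals it. This subalgebroid would be the graph of a $(0,1)$-form $\alpha$ with $\bar\partial\alpha=-c$. But $c$ is not $\bar\partial$-exact.}
\end{ex}

\section{Generalized contact bundles}

In this section $E$ is a line bundle. Lemma \ref{lem:side} is not available, and we apply Section 3 to $S$ itself. It is an elliptic complex Lie algebroid with anchor $\jd\circ\rho$.

Atiyah forms are now complex unless stated otherwise. Every Atiyah $1$-form is a jet, and $\jetd\iota_\Id+\iota_\Id\jetd$ is the identity. A \emph{Dirac--Jacobi structure} is a maximal isotropic subbundle of $\ol(E)_\C$ which is closed under the bracket.

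Let $c_\tau=\frkd_\tau+\mu_\tau$ be a time-dependent section of $\ol(E)_\C$ such that $\jd\frkd_\tau$ is real and $c_\tau(x)=0$. Let $\varphi_\tau$ be the flow of $\frkd_\tau$ on $E_\C$; it is the identity on the fiber over $x$. The \emph{flow} of $c_\tau$ is given on sections by
\begin{equation}\label{eq:flow}
\Psi_\tau^*=e^{b_\tau}\varphi_\tau^*,\qquad b_\tau=-\int_0^\tau\varphi_s^*\jetd\mu_s\,ds .
\end{equation}
It satisfies $\frac d{d\tau}\Psi_\tau^*e=\Psi_\tau^*\Dorf{c_\tau,e}$. If $c_\tau$ is real, then $\Psi_\tau$ is an isomorphism of $\ol(E)$. If $c_\tau\in\Gamma(S)$, then $\Psi_\tau$ preserves $S$ and restricts to the flow of $c_\tau$ on the Lie algebroid $S$.

\subsection{The local models}

Let $L$ be the trivial holomorphic line bundle over $(\C^m,0)$. Its holomorphic omni-Lie algebroid $\ol(L)$, and holomorphic Dirac--Jacobi structures in it, are defined by the same formulas as above.

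\begin{defi}
A germ $\huaD\subset\ol(L)$ of a holomorphic Dirac--Jacobi structure is \emph{centered} if $\jd\rho(\huaD_0)=0$. Two such germs are \emph{equivalent} if $e^b\huaD=\chi^*\huaD'$, where $b$ is a closed holomorphic Atiyah $2$-form and $\chi$ is a holomorphic automorphism of the germ $L$ which acts on the fiber over $0$ by a real number.
\end{defi}

Here $\chi$ may cover any biholomorphism fixing $0$. There are two types of centered germs.
\begin{itemize}
\item \emph{Type I:} $\rho(\huaD_0)=0$. Then $\huaD$ is the graph of a holomorphic Jacobi structure $\jet L\to\dev L$ which vanishes at $0$.
\item \emph{Type II:} $\rho(\huaD_0)=\C\,\Id$. Then $\huaD$ is spanned by $\Id-Z$ and the elements $\pi^\sharp\alpha+\alpha+\alpha(Z)\jetd1$, with $\alpha\in T^*\C^m$. Here $\pi$ is a holomorphic bivector field and $Z$ is a holomorphic vector field, both vanishing at $0$. Taking brackets of these generators shows that involutivity means $[\pi,\pi]=0$ and $\Lied_Z\pi=-\pi$. Thus $(\pi,Z)$ is a homogeneous holomorphic Poisson structure.
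\end{itemize}

Let $\Phi=(z,\kappa)$ consist of a submersion $z:(M,x)\to(\C^m,0)$ and a section $\kappa$ of $E_\C$ such that $\kappa(x)$ is real and nonzero. A holomorphic section $h$ of $L$ pulls back to $\Phi^*h=h(z)\kappa$. Restricting derivations to these sections gives a surjection $\Phi_*:(\dev E)_\C\to z^*\dev L$. Its kernel $G$ is mapped isomorphically onto $F_z$ by $\jd$. The dual map $\Phi^*:z^*\jet L\to(\jet E)_\C$ has as image the annihilator $G^\circ$, which is spanned by $\jetd\kappa$ and the $\dM z^j\otimes\kappa$. Put
\[
\Phi^!\huaD=\{\frkd+\Phi^*\mu\mid\Phi_*\frkd+\mu\in\huaD\}.
\]

\begin{lem}\label{lem:pullback}
\begin{itemize}
\item[\rm(i)] The map $\huaD\mapsto\Phi^!\huaD$ is a bijection from germs of holomorphic Dirac--Jacobi structures to germs of Dirac--Jacobi structures containing $G$. As Lie algebroids, $\Phi^!\huaD\cong z^!\huaD$. For centered $\huaD$ this is a chart with kernel $G$.
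\item[\rm(ii)] A closed Atiyah $2$-form $B$ with $\iota_GB=0$ is $\Phi^*b$ for a closed holomorphic Atiyah $2$-form $b$, and then $e^B\Phi^!\huaD=\Phi^!e^b\huaD$.
\end{itemize}
\end{lem}

\pf We have $G^\perp/G=z^*\ol(L)$. Call a section of $G^\perp$ \emph{basic} if it projects to the pullback of a holomorphic section. By Cartan calculus, the bracket of two basic sections is basic and projects to the bracket of their images. Since $\Phi^!\huaD$ is maximal isotropic and spanned by basic sections, it is involutive exactly when $\huaD$ is. The isomorphism with $z^!\huaD$ is $\frkd+\Phi^*\mu\mapsto(\jd\frkd,\Phi_*\frkd+\mu)$.

Let $S'\supset G$ be a Dirac--Jacobi structure. Then $S'\subset G^\perp$, and $S'/G$ is invariant under brackets with $\Gamma(G)$. In a pulled-back holomorphic frame, these brackets differentiate coefficients along $F_z$. Write $S'/G$ as the graph of a matrix in such a frame. The entries are annihilated by $F_z$, so they are holomorphic functions of $z$. This proves (i).

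In (ii), $B$ is a section of $\wedge^2G^\circ$, and its Lie derivative along every section of $G$ vanishes. So its coefficients in a pulled-back holomorphic frame are annihilated by $F_z$, which gives $b$. The last identity follows from the definition of $\Phi^!$. \qed

\medskip
For centered $\huaD$, the fiber of $\Phi^!\huaD$ at $x$ is $R\oplus R^\circ$. Here $R=G_x$ in type I, and $R=\jd^{-1}(F_z)_x$ in type II. The following criterion is the linear algebra of \cite{Gu}.

\begin{lem}\label{lem:linear}
The space $e^B(R\oplus R^\circ)$ meets its conjugate trivially if and only if $R+\overline R=(\dev_xE)_\C$ and $\Im B$ is nondegenerate on $R_\R=R\cap\dev_xE$.
\end{lem}

\pf We must decide whether there is a nonzero real element $\frkd+\mu$ with $\frkd\in R$ and $\mu-\iota_\frkd B\in R^\circ$. There is none with $\frkd=0$ exactly when $R+\overline R=(\dev_xE)_\C$. The imaginary parts of the elements of $R^\circ$ fill the annihilator of $R_\R$. So $\frkd\in R_\R$ occurs in a real element exactly when $\iota_\frkd\Im B$ vanishes on $R_\R$. \qed

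\medskip
We can now define the models. Take $M=\C^m\times\R\times\R^{2l}$, with coordinates $(z,y,p,q)$, and let $E$ be trivial with frame $\lambda$. For a centered $\huaD$, put
\begin{equation}\label{eq:model}
S_{l,\huaD}=e^{\ii\omega}(z,\kappa)^!\huaD,\qquad\omega=\jetd(\vartheta\otimes\lambda),
\end{equation}
where
\[
\begin{array}{lll}
\kappa=e^{\ii y}\lambda,&\vartheta=p_i\,\dM q^i&\text{in type I},\\[1mm]
\kappa=\lambda,&\vartheta=\dM y+p_i\,\dM q^i&\text{in type II}.
\end{array}
\]
Use $\lambda$ to regard $TM$ as a subbundle of $\dev E$. Then $\omega(X,Y)=\dM\vartheta(X,Y)\lambda$ and $\omega(\Id,X)=\vartheta(X)\lambda$. At the origin, $R_\R$ is spanned by $\partial_p,\partial_q$ in type I, and by $\Id,\partial_y,\partial_p,\partial_q$ in type II. By Lemma \ref{lem:linear}, $S_{l,\huaD}$ is a generalized complex structure near the origin. For the relation between holomorphic Jacobi structures and generalized contact bundles, see \cite{VWH}.

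\subsection{The classification}

We need a version of Moser's argument. For a complex function $g$, let $(e^g)_*$ be the automorphism of $\ol(E)_\C$ induced by multiplication by $e^g$ on $E_\C$.

\begin{lem}\label{lem:Moser}
Let $S'$ be a Dirac--Jacobi structure, let $B_\tau$, $\tau\in[0,1]$, be a smooth family of closed Atiyah $2$-forms, and let $g$ be a complex function with $g(x)=0$. Suppose that every $S_\tau=e^{B_\tau}(e^{\tau g})_*S'$ meets its conjugate trivially at $x$. Then the germs at $x$ of the generalized complex structures $S_0$ and $S_1$ are isomorphic.
\end{lem}

\pf The form $\iota_\Id\dot B_\tau$ is a primitive of $\dot B_\tau$. Subtract from it the jet of a section of $E_\C$, to obtain a smooth family of primitives $\beta_\tau$ with $\beta_\tau(x)=0$. For $e\in\Gamma(S')$, the sections $e_\tau=e^{B_\tau}(e^{\tau g})_*e$ satisfy
\[
\dot e_\tau=\Dorf{c_\tau,e_\tau},\qquad c_\tau=e^{B_\tau}(g\,\Id)-\beta_\tau .
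\]
Near $x$ we have $\ol(E)_\C=\ol(E)\oplus S_\tau$ as real vector bundles, for all $\tau$. Write $c_\tau=c'_\tau+c''_\tau$ accordingly. Since $c_\tau(x)=0$, the real section $c'_\tau$ vanishes at $x$. Let $\Psi_\tau$ be the flow of $-c'_\tau$. Then
\[
\frac d{d\tau}\Psi_\tau^*e_\tau=\Psi_\tau^*\Dorf{c''_\tau,e_\tau}\in\Gamma(\Psi_\tau^*S_\tau).
\]
So the subbundle $\Psi_\tau^*S_\tau$ does not depend on $\tau$. \qed

\begin{pro}\label{pro:normalize}
Let $S=e^B\Phi^!\huaD$ be a generalized complex structure near $x$, where $B$ is closed and $\huaD$ is centered. Then its germ is isomorphic to $S_{l,\huaD}$, where $\dim M=2m+2l+1$.
\end{pro}

\pf We find coordinates $(z,y,p,q)$ centered at $x$ and a real frame $\lambda$ such that $\kappa$ is as in the model and $\Im B=\omega$ on $R_\R$.

In type I, write $\kappa=e^{\ii y}\lambda$, with $y$ and $\lambda$ real and $y(x)=0$. The space $R^\circ$ is spanned by $\jetd\lambda+\ii\,\dM y\otimes\lambda$ and the $\dM z^j\otimes\lambda$. By Lemma \ref{lem:linear} it meets its conjugate trivially, so $(z,y)$ is a submersion. The space $R_\R$ is the kernel of its differential at $x$, and $\Im B$ is symplectic on it. Choose $(p,q)$ so that $\partial_p,\partial_q$ form a Darboux basis at $x$.

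In type II, write $\kappa=e^g\lambda$, with $\lambda$ real and $g(x)=0$. The structures
\[
e^B(z,e^{\tau g}\lambda)^!\huaD=e^B(e^{\tau g})_*(z,\lambda)^!\huaD
\]
all have the same fiber at $x$, because $R$ does not depend on $\kappa$. By Lemma \ref{lem:Moser}, we may assume that $\kappa=\lambda$. Now $\Im B$ is symplectic on $R_\R=\R\,\Id\oplus\ker\dM_xz$. Its restriction to $\ker\dM_xz$ has a one-dimensional kernel, on which $\iota_\Id\Im B$ is nonzero. Choose $(y,p,q)$ so that, at $x$, the vector $\partial_y$ spans this kernel and $\Im B(\Id,\partial_y)=\lambda$, while $\partial_p,\partial_q$ form a Darboux basis of $\ker\dM_xz\cap\ker\iota_\Id\Im B$.

In both cases put $B_\tau=(1-\tau)B+\tau\ii\omega$. The restriction of $\Im B_\tau$ to $R_\R$ does not depend on $\tau$. So Lemmas \ref{lem:linear} and \ref{lem:Moser}, with $g=0$, apply to the family $e^{B_\tau}\Phi^!\huaD$. \qed

\begin{pro}\label{pro:presentation}
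Near any point $x$, every generalized complex structure $S\subset\ol(E)_\C$ has the form $e^B\Phi^!\huaD$, with $B$ closed and $\huaD$ centered.
\end{pro}

\pf By Proposition \ref{pro:exist}, the elliptic Lie algebroid $S$ has a chart $(z,\theta)$ at $x$. Let $F\subset S$ be its kernel. The anchor maps $F$ isomorphically onto $F_z$, so $\rho(F)$ is a flat connection on $E_\C$ along $F_z$. By (A3) it has a nonvanishing flat section $\kappa$, which we scale so that $\kappa(x)$ is real. For $\Phi=(z,\kappa)$ we then have $G=\rho(F)$.

Since $F$ is isotropic, $F=e^{B_0}G$ for some Atiyah $2$-form $B_0$. For $\frkd,\frkr\in\Gamma(G)$ we have
\[
\Dorf{e^{B_0}\frkd,e^{B_0}\frkr}=e^{B_0}[\frkd,\frkr]+\iota_\frkr\iota_\frkd\jetd B_0 .
\]
As $F$ is involutive and meets $(\jet E)_\C$ trivially, the last term vanishes.

Let $\mathcal I^r$ be the space of germs of Atiyah forms which are sums of terms with at least $r$ factors from $G^\circ$. These spaces are subcomplexes, and we have just shown that $\jetd B_0\in\mathcal I^2$. The bundle $G^\circ$ has a frame of exact forms $\jetd\kappa$, $\jetd(z^j\kappa)$. Hence $\mathcal I^0/\mathcal I^1$ is the complex in (A3), and $\mathcal I^1/\mathcal I^2$ is the sum of $m+1$ copies of it, shifted by one degree. Neither has cohomology in degree two, so neither does $\mathcal I^0/\mathcal I^2$. Therefore $B_0$ is congruent modulo $\mathcal I^2$ to an exact form $B$.

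It follows that $F=e^BG$, so $e^{-B}S$ contains $G$. By Lemma \ref{lem:pullback}, $e^{-B}S=\Phi^!\huaD$ for some $\huaD$. By (ND), the anchor of $S$ has image $F_z$ at $x$. Hence $\huaD$ is centered. \qed

\begin{thm}\label{thm:contact}
Let $E$ be a line bundle, let $S$ be a generalized complex structure on $\ol(E)$, and let $x$ be any point of $M$.
\begin{itemize}
\item[\rm(i)] The germ of $S$ at $x$ is isomorphic to the germ at $0$ of a model $S_{l,\huaD}$, for some $l\geq0$ and some centered holomorphic Dirac--Jacobi structure $\huaD$.
\item[\rm(ii)] The germs $S_{l,\huaD}$ and $S_{l',\huaD'}$ are isomorphic if and only if $l=l'$ and $\huaD$ is equivalent to $\huaD'$.
\end{itemize}
\end{thm}

\pf Part (i) follows from Propositions \ref{pro:presentation} and \ref{pro:normalize}.

Suppose that $e^b\huaD=\chi^*\huaD'$. Write $\chi^*f=h\cdot(f\circ\psi)$, with $h(0)$ real. For $\Phi=(z,\kappa)$ as in \eqref{eq:model}, put $\Phi'=(\psi(z),h(z)\kappa)$. Then
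\[
S_{l,\huaD}=e^{\ii\omega-\Phi^*b}\,\Phi'^{\,!}\huaD' .
\]
By Proposition \ref{pro:normalize}, this germ is isomorphic to $S_{l,\huaD'}$.

Conversely, suppose that $S_{l,\huaD}\cong S_{l',\huaD'}$. Transporting one model to the other gives two presentations
\[
S=e^B\Phi^!\huaD=e^{B'}\Phi'^{\,!}\huaD'
\]
of one germ. By Lemma \ref{lem:pullback}, they give charts of $S$ with kernels $e^BG$ and $e^{B'}G'$. In particular $m=m'$, and so $l=l'$.

By Proposition \ref{pro:unique}, an inner automorphism of $S$ at $x$ maps the first kernel to the second. By \eqref{eq:flow}, it extends to $\ol(E)_\C$ as the composite of a complex $B$-field transformation and an automorphism of $E_\C$ which is the identity over $x$. Apply it to the first presentation. This changes $B$ and $\Phi$, but it does not change $S$, $\huaD$ or $\kappa(x)$. So we may assume that $e^BG=e^{B'}G'$, that is,
\[
G=G',\qquad\iota_G(B-B')=0 .
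\]
The first equality implies that $z'=\psi(z)$ and $\kappa'=h(z)\kappa$, with $\psi$ biholomorphic and $h$ holomorphic. The number $h(0)=\kappa'(x)/\kappa(x)$ is real. Hence $\Phi'^{\,!}\huaD'=\Phi^!\chi^*\huaD'$ for the automorphism $\chi$ given by $(\psi,h)$. The second equality implies that $B-B'=\Phi^*b$, with $b$ closed and holomorphic. Lemma \ref{lem:pullback} now gives $e^b\huaD=\chi^*\huaD'$. \qed

\medskip
The models at regular points in \cite{SV} are the cases where the holomorphic Jacobi structure is zero, or where $\pi=0$ and $Z=0$. The next example shows that the reality condition in the definition of equivalence matters.

\begin{ex}{\rm
For $c\in\C^\times$, let $\huaD_c$ be the graph of the Poisson structure $\pi_c=c\,z^1z^2\,\partial_{z^1}\wedge\partial_{z^2}$, viewed as a Jacobi structure on $L$. All of these holomorphic Jacobi bundles are isomorphic, by multiplication with constants.

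A holomorphic $B$-field changes $\pi_c$ only in order at least four. An automorphism $(\psi,h)$ multiplies the quadratic bivector part by $h(0)$ and transforms it by the linear part of $\psi$. A linear map which preserves the two axes sends $\pi_c$ to $\pm\pi_c$. Hence $\huaD_c$ is equivalent to $\huaD_{c'}$ exactly when $c'/c$ is real. By Theorem \ref{thm:contact}, the $S_{0,\huaD_c}$ form a circle $\C^\times/\R^\times$ of pairwise nonisomorphic germs of generalized contact bundles in dimension five.}
\end{ex}

The models in Theorems \ref{thm:main} and \ref{thm:contact} are real analytic, so we obtain a statement valid in every rank.

\begin{cor}
Every generalized complex structure on an omni-Lie algebroid is locally isomorphic to a real analytic one.
\end{cor}

\end{document}
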